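# Deformation subspaces of $p$-divisible groups via displays

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $D$ be a $p$-divisible group over an algebraically closed field $k$ of characteristic $p>0$, with Dieudonné module $M$. To suitable square zero submodules $E$ of $\operatorname{End}(M)$, Vasiu attached $p$-divisible formal Lie groups inside the deformation space of $D$ along which $D$ is geometrically constant. Under two more axioms he lifted them to $W(k)$. We give a short proof of both theorems, for every $p$. Changing the Frobenius of the display of $D$ by $1+x$, with $x$ having coefficients in $E$, gives a deformation of $D$. One identity shows that it depends only on the point which $x$ defines in Zink's formal group of $E$. This yields the subscheme and its group law at once, over $k$ and over $W(k)$, with no choices.

**KEY WORDS:** $p$-divisible groups, deformations, formal Lie groups, displays, Serre–Tate coordinates.

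**MSC:** 14L05, 14F30, 11G18.

## 1. Introduction

We fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. For a ring $R$, the Witt ring $W(R)$ has Frobenius $\sigma$, Verschiebung $v$, ghost components $w_i$, and Teichmüller map $[\,\cdot\,]$. Unlabelled tensor products are over $W(k)$. We write $\mathbb D$ for the contravariant crystalline Dieudonné functor of [BBM] and $G^{\rm t}$ for the Cartier dual of $G$. We fix a $p$-divisible group $D$ over $k$, with Dieudonné module $(M,\phi)$.

A *test ring* is a complete, local, noetherian $W(k)$-algebra $R$ with residue field $k$. Its maximal ideal is $\mathfrak m_R$. We view formal schemes as functors on test rings, and we identify $p$-divisible groups over $\operatorname{Spf}(R)$ and over $\operatorname{Spec}(R)$ [Me, Ch. II, Lemma 4.16]. The deformations of $D$ form a formally smooth formal scheme $\mathscr D$ over $W(k)$ [Il, Cor. 4.8], with special fibre $\mathscr D_k$.

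For ordinary $D$, Serre and Tate showed that $\mathscr D$ is a formal torus. Vasiu [Va] found formal subschemes of $\mathscr D$ that play a similar role for other $D$. Our goal is a simpler proof of his two Basic Theorems. Subsections 1.1 to 1.4 set up their language, and Subsections 1.5 and 1.6 state them.

**1.1. Definition.** A deformation $G$ of $D$ over $S=k[[t_1,\ldots,t_n]]$ is *geometrically constant* if $G\otimes_SK\cong D_K$ for every $k$-algebra homomorphism from $S$ to an algebraically closed field $K$.

**1.2. Slopes.** The rule $\phi(e)=\phi\circ e\circ\phi^{-1}$ makes $\operatorname{End}(M)[\frac1p]$ an $F$-isocrystal, and $p\phi$ preserves $\operatorname{End}(M)$. Let $V_-$ be the intersection of $\operatorname{End}(M)$ with the part of negative slopes. For a submodule $E\subseteq V_-$, the pair $(E,p\phi)$ is a Dieudonné module exactly when $E$ is stable under $p\phi$ and $\phi^{-1}$.

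**1.3. Tangent vectors.** Let $\bar F^1\subseteq\bar M=M/pM$ be the Hodge filtration of $D$. Restriction and projection define
$$\nu:\operatorname{End}(M)\to\operatorname{Hom}(\bar F^1,\bar M/\bar F^1).$$
Grothendieck–Messing theory identifies the target with the tangent space of $\mathscr D_k$. The vector $\nu(e)$ is the deformation over $k[\varepsilon]$, where $\varepsilon^2=0$, whose Hodge filtration is spanned by $(1+\varepsilon e)(\bar F^1)$. The preimage of $\bar F^1$ in $M$ is $p\phi^{-1}(M)$. Hence for $e\in\operatorname{End}(M)$ we have
$$\nu(e)=0\iff\phi(e)\in\operatorname{End}(M).\tag{1}$$

**1.3.1. Lifts and gradings.** Consider the category of finite free $W(k)$-modules $N$, equipped with a finite decreasing filtration by direct summands $N^i$ and a $\sigma$-linear automorphism $\phi$ of $N[\frac1p]$ such that $N=\sum_ip^{-i}\phi(N^i)$. Wintenberger [Wi, pp. 512–513] gives each object a *canonical grading* $N=\bigoplus_iN_i$ that splits the filtration. It is respected by morphisms, tensor products, and duals.

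If $D_{W(k)}$ is a lift of $D$ with Hodge filtration $F^1\subseteq M$, we write the canonical grading as $M=F^1\oplus F^0$. The parts of $\operatorname{End}(M)$ of degrees $0$ and $-1$ are then $\operatorname{End}(F^1)\oplus\operatorname{End}(F^0)$ and $\operatorname{Hom}(F^1,F^0)$. Their intersections with a submodule $E$ are denoted by $F^0(E)$ and $F^{-1}(E)$.

**1.4. Axioms.** The first two axioms concern a $W(k)$-submodule $E\subseteq V_-$. The last two concern a pair $(E,D_{W(k)})$.

**(i)** $E$ is the largest submodule of $E[\frac1p]\cap V_-$ that is a Dieudonné module for $p\phi$.

**(ii)** The product of any two elements of $E$ is $0$.

**(iii)** $E=F^0(E)\oplus F^{-1}(E)$.

**(iv)** $E=\phi(F^0(E))\oplus p\phi(F^{-1}(E))$.

**1.5. Basic Theorem A** (Vasiu). *Assume that $E\subseteq V_-$ satisfies 1.4 (i) and (ii). Let $Y$ be the $p$-divisible group over $k$ with Dieudonné module $(E,p\phi)$. Then $E$ determines canonically a formal subscheme $\mathscr G_k^E\subseteq\mathscr D_k$ such that:*

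**(i)** *$\mathscr G_k^E$ is canonically a formal Lie group, isomorphic to that of $Y^{\rm t}$, and so its dimension is the codimension of $Y$;*

**(ii)** *the tangent space of $\mathscr G_k^E$ equals $\nu(E)$;*

**(iii)** *the universal deformation of $D$ is geometrically constant over $\mathscr G_k^E$.*

**1.6. Basic Theorem B** (Vasiu). *Assume in addition that $D_{W(k)}$ is a lift of $D$ such that $(E,D_{W(k)})$ satisfies 1.4 (iii) and (iv). Then:*

**(i)** *$Y$ has a unique lift $Y_{W(k)}$ with filtered Dieudonné module $(E,F^0(E),p\phi)$;*

**(ii)** *the pair $(E,D_{W(k)})$ determines naturally a formal subscheme $\mathscr G^E\subseteq\mathscr D$ and a formal Lie group structure on it, isomorphic to that of $Y_{W(k)}^{\rm t}$, whose special fibre is the formal Lie group $\mathscr G_k^E$;*

**(iii)** *the origin of $\mathscr G^E$ is $D_{W(k)}$, and each $D'_{W(k)}\in\mathscr G^E(W(k))$ has filtered Dieudonné module $(M,u(F^1),\phi)$ for some $u\in1+pF^{-1}(E)$;*

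**(iv)** *for each such $D'_{W(k)}$, the pair $(E,D'_{W(k)})$ again satisfies 1.4 (iii) and (iv).*

The proof in [Va] chooses a basis of $\nu(E)$, builds a family by Faltings' deformation theorem [Fa], and solves for its connection. It then chooses a projector, extracts an auxiliary $p$-divisible group from the endomorphisms of the crystal by means of [BM], and shows that this group is a universal extension. The group law comes from that extension. Three further arguments remove the dependence on the choices. Chai [Ch] had treated, over $k$, products of two isoclinic groups by Cartier theory.

Later work on central leaves in characteristic $p$ uses self-quasi-isogenies of $D$ and Dieudonné theory over semiperfect rings. See [CS], [Ki], and [DH], the last of which also explains the related work of Chai and Oort. That method reaches non-commutative groups as well. In mixed characteristic, related formal group actions are constructed in the ordinary and $\mu$-ordinary cases in [Ho] and [GHH].

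We proceed in the opposite order to [Va]. We start from the formal Lie group of $Y^{\rm t}$ and map it to $\mathscr D$. By a formula of Zink, its points are classes of elements $x\in\widehat W(\mathfrak m_R)\otimes E$ modulo certain elements $y-\phi(y)$. If $\Phi$ is the Frobenius of the constant deformation, then $E^2=0$ gives
$$(1+y)\circ(1+x)\Phi\circ(1+y)^{-1}=\bigl(1+x+y-\phi(y)\bigr)\Phi.\tag{2}$$
So the deformation with Frobenius $(1+x)\Phi$ depends only on the class of $x$. There is no connection to compute, no auxiliary extension, and no choice to remove. A single computation of a Hodge filtration then gives both 1.5 (ii) and 1.6 (iii).

Several ingredients are older. Deforming a display by a unipotent matrix goes back to Norman [No]. The relation between Zink's formula and extensions of displays is in [Zi1], and Drinfeld [Dr] applies Zink's functor to adjoint displays for another purpose. Lemma 3.1, the series used for 1.5 (iii), and the use of [Wi] for 1.6 (iv) are adapted from [Va] and are proved again here.

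**1.7. Example.** Let $D=\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$, with its split lift. Then $E=V_-=W(k)e$ with $p\phi(e)=e$. Zink's formula becomes the Artin–Hasse isomorphism $\widehat W(\mathfrak m_R)/(1-v)\widehat W(\mathfrak m_R)\cong1+\mathfrak m_R$. For $x=[a]\otimes e$, Lemma 3.4 shows that the Hodge filtration moves by $-\sum_ia^{p^i}/p^i$. Up to sign, this is the logarithm of the corresponding point of $1+\mathfrak m_R$, as in [Ka].

**1.8. On contents.** Section 2 states the general results on $p$-divisible groups that we quote. None of them involves $E$ or subschemes of $\mathscr D$. Section 3 proves the two theorems and uses no result of [Va]. Section 4, which the proofs do not need, checks that our subschemes and group laws are those of [Va].

## 2. Recollections on the Zink–Lau theory

**2.1. Rings.** Let $R$ be a test ring. The Witt vectors whose components lie in $\mathfrak m_R$ and tend to $0$ form a $\sigma$-stable ideal $\widehat W(\mathfrak m_R)$ of $W(R)$. The projection $W(R)\to W(k)$ has a unique section that is a ring homomorphism. It commutes with $\sigma$ and makes $W(R)$ a $W(k)$-algebra. Let $\eta=p-v(1)$, so that $w_i(\eta)=0$ for $i>0$. Put
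$$\mathbb W(R)=W(k)\oplus\widehat W(\mathfrak m_R),\qquad\mathbb W^+(R)=\mathbb W(R)+W(k)\eta.$$
These are $p$-adically complete, $\sigma$-stable subrings of $W(R)$, and the kernel of $w_0:\mathbb W^+(R)\to R$ has divided powers [La2, Sect. 1]. The two rings differ only when $p=2$ and $2R\neq0$.

We call $R$ *good* if $W(R)$ has no $p$-torsion. This holds if $R$ has no $p$-torsion or is a reduced $k$-algebra.

**2.2. Dieudonné displays.** Let $u_0=1$ if $p>2$. If $p=2$, let $u_0\in W(\mathbb Z_2)$ be the unit with $v(u_0)=2-[2]$. A *Dieudonné display* over $R$ is a quadruple $(P,Q,\Phi,\Phi_1)$ in which:

- $P$ is a finite free $\mathbb W(R)$-module;
- $Q\subseteq P$ is the preimage of a direct summand of $R\otimes_{\mathbb W(R)}P$, called the Hodge filtration;
- $\Phi:P\to P$ and $\Phi_1:Q\to P$ are $\sigma$-linear, $\Phi_1(Q)$ generates $P$, and $\Phi_1(v(u_0a)m)=a\Phi(m)$ for $a\in\mathbb W(R)$ and $m\in P$.

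One has $\Phi=pu_0\Phi_1$ on $Q$. Thus over a good ring, a linear isomorphism that respects $Q$ and $\Phi$ also respects $\Phi_1$.

**2.3. Theorem** ([Zi1]; [La2, Thm. A and Sects. 3, 4], applied to $G^{\rm t}$). *There is an antiequivalence $G\mapsto(P_G,Q_G,\Phi,\Phi_1)$ from $p$-divisible groups to Dieudonné displays over a test ring $R$. There is a functorial identification*
$$\mathbb W^+(R)\otimes_{\mathbb W(R)}P_G=\mathbb D(G)(\mathbb W^+(R))$$
*that respects Frobenius maps and Hodge filtrations. Both commute with base change of test rings.*

**2.4. Trivializations.** Let $R$ be $W(k)$ or $W(k)[\varepsilon]$. Let $G$ be a $p$-divisible group over $R$ whose special fibre has Dieudonné module $(N,\psi)$. The ring $\mathbb W^+(R)$ has no $p$-torsion. The kernel of $\mathbb W^+(R)\to k$ is generated by $\operatorname{Ker}(w_0)$, by $p$, and in the second case by the square zero element $[\varepsilon]$. Hence this kernel has divided powers. As $\mathbb D(G)$ is a crystal, we get an isomorphism
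$$c_G:\mathbb D(G)(\mathbb W^+(R))\xrightarrow{\ \sim\ }\mathbb W^+(R)\otimes N$$
that carries the Frobenius to $\sigma\otimes\psi$. Under $\mathbb W^+(R)\to W(k)$ it reduces to the identity of $N$. Under $w_0$ it reduces to the usual identification $\mathbb D(G)(R)=R\otimes N$.

Now let $\Lambda$ be $k$ or $W(k)$. Let $G$ be a $p$-divisible group over $\Lambda$, with $(N,\psi)$ as before and with Hodge filtration $\operatorname{Fil}\subseteq\Lambda\otimes N$. For each test $\Lambda$-algebra $R$, base change from $\mathbb W^+(\Lambda)$ gives
$$\mathbb D(G_R)(\mathbb W^+(R))=\mathbb W^+(R)\otimes N,\tag{3}$$
with Frobenius $\sigma\otimes\psi$ and Hodge filtration $R\otimes_\Lambda\operatorname{Fil}$. If $pR=0$, this identification depends only on $G_k$. Put
$$\widehat N(R)=\widehat W(\mathfrak m_R)\otimes N,\qquad\widehat N^0(R)=\{y\in\widehat N(R)\mid w_0(y)\in R\otimes_\Lambda\operatorname{Fil}\}.$$

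**2.5. Theorem** ([Zi2, Thm. 81] and [La1, Thm. E]). *Let $\mathscr H$ be the formal Lie group of $G^{\rm t}$. There is an exact sequence*
$$0\to\widehat N^0(R)\xrightarrow{\ \psi_1-1\ }\widehat N(R)\xrightarrow{\ \pi\ }\mathscr H(R)\to0,$$
*where $\psi_1$ is an additive map with $p\psi_1=\sigma\otimes\psi$. It is functorial in $G$ and in the test $\Lambda$-algebra $R$, and it is compatible with reduction from $W(k)$ to $k$.*

The references give this for artinian $R$. The general case follows by passing to the limit, since the transition maps between the groups $\widehat N^0(R/\mathfrak m_R^i)$ are onto.

**2.6. Theorem** ([Me, Ch. V, Thm. 1.6] for $p>2$; [Fo, Ch. IV, Prop. 1.6] or [La1, Rem. 2.6] in general). *Let $G$ be a $p$-divisible group over $k$ with $G^{\rm t}$ connected. Taking Hodge filtrations is a bijection from the deformations of $G$ over $W(k)$ to the direct summands of its Dieudonné module that lift its Hodge filtration.*

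## 3. Proofs of the two Basic Theorems

From now on $E$ satisfies 1.4 (i) and (ii). We fix a lift $D_{W(k)}$ of $D$, with Hodge filtration $F^1$. For Theorem A it is arbitrary, and for Theorem B it is the given one. We also write $\phi$ for the ring endomorphism $\sigma\otimes\phi$ of $W(R)[\frac1p]\otimes\operatorname{End}(M)$.

**3.1. Lemma.** **(a)** *The group $Y^{\rm t}$ is connected, $E\cap\operatorname{Ker}(\nu)=\phi^{-1}(E)$, and $\dim_k\nu(E)=\dim Y^{\rm t}$.*

**(b)** *If 1.4 (iii) and (iv) hold, then so does 1.6 (i).*

*Proof.* The slopes of $(E,p\phi)$ are less than $1$, so $Y^{\rm t}$ is connected.

Let $E_1=E\cap\operatorname{Ker}(\nu)$. From (1) and $\phi^{-1}(E)\subseteq E$ we get
$$E_1\subseteq E\subseteq\phi(E_1)\subseteq E[\tfrac1p]\cap V_-.$$
Thus $\phi(E_1)$ is stable under $\phi^{-1}$. It is stable under $p\phi$ because $p\phi(E_1)\subseteq E\cap p\operatorname{End}(M)\subseteq E_1$. Axiom 1.4 (i) gives $\phi(E_1)=E$. Hence $\nu(E)\cong E/\phi^{-1}(E)$. The Hodge filtration of $Y$ is $\phi^{-1}(E)/pE$, so this quotient is the Lie algebra of $Y^{\rm t}$. This proves (a).

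Under 1.4 (iii) and (iv), $F^0(E)$ is a direct summand of $E$ and $F^0(E)+pE=\phi^{-1}(E)$. So Theorem 2.6 gives (b). $\square$

**3.2. Twists.** Let $R$ be a test ring and let $(P,Q,\Phi,\Phi_1)$ be the Dieudonné display of $D_R:=D_{W(k)}\otimes R$. By Theorem 2.3 and (3), we have $\mathbb W^+(R)\otimes_{\mathbb W(R)}P=\mathbb W^+(R)\otimes M$ and $\Phi=\sigma\otimes\phi$.

An element $x\in\widehat E(R)=\widehat W(\mathfrak m_R)\otimes E$ acts on this module, and $x^2=0$. As $\widehat W(\mathfrak m_R)$ is an ideal of $\mathbb W^+(R)$, the image of $x$ lies in $\widehat W(\mathfrak m_R)P$. Therefore $1+x$ is an automorphism of $P$ that reduces to the identity of $M$. It follows that
$$\bigl(P,\ Q,\ (1+x)\Phi,\ (1+x)\Phi_1\bigr)$$
is the Dieudonné display of a deformation $D_R^x\in\mathscr D(R)$. Its formation commutes with base change, and $D_R^0=D_R$. If $pR=0$, it does not depend on $D_{W(k)}$.

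We treat two cases together:

- $\Lambda=k$ and $Y_\Lambda=Y$;
- $\Lambda=W(k)$, axioms 1.4 (iii) and (iv) hold, and $Y_\Lambda$ is the lift given by Lemma 3.1 (b).

Let $\mathscr H_\Lambda$ be the formal Lie group of $Y_\Lambda^{\rm t}$. Theorem 2.5, applied to $G=Y_\Lambda$ and $(N,\psi)=(E,p\phi)$, gives a surjection $\pi:\widehat E(R)\to\mathscr H_\Lambda(R)$. For good $R$ we have $\psi_1=\phi$, so the kernel of $\pi$ consists of the elements $y-\phi(y)$ with $y\in\widehat E^0(R)$.

**3.3. Proposition.** *There is a unique morphism $j_\Lambda:\mathscr H_\Lambda\to\mathscr D\otimes\Lambda$ such that*
$$j_\Lambda(\pi(x))=D_R^x\tag{4}$$
*for all test $\Lambda$-algebras $R$ and all $x\in\widehat E(R)$.*

*Proof.* Let $R$ be good and let $y\in\widehat E^0(R)$. The Hodge filtration of $Y_\Lambda$ is $\phi^{-1}(E)/pE$ or $F^0(E)$. In both cases its elements stabilize $\Lambda\otimes F^1$, by (1) and by definition respectively. So the automorphism $1+y$ of $P$ and its inverse $1-y$ preserve $Q$. As $\Phi\circ y=\phi(y)\circ\Phi$ and $E^2=0$, we get the identity (2):
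$$(1+y)(1+x)\Phi(1-y)=(1+y)(1+x)(1-\phi(y))\Phi=(1+x+y-\phi(y))\Phi.$$
Since $1+y$ reduces to the identity of $M$, the deformations $D_R^x$ and $D_R^{x+y-\phi(y)}$ are isomorphic. Thus for good $R$, the point $D_R^x\in\mathscr D(R)$ depends only on $\pi(x)$.

We obtain maps $\mathscr H_\Lambda(R)\to\mathscr D(R)$, functorial in good $R$. The ring of $\mathscr H_\Lambda$ is a power series ring over $\Lambda$, so it is good. By Yoneda's lemma, these maps come from a unique morphism $j_\Lambda$.

Any test $\Lambda$-algebra $R$ is a quotient of a power series ring $R'$ over $\Lambda$, and $\widehat E(R')\to\widehat E(R)$ is onto. So (4) for $R$ follows from (4) for $R'$. $\square$

The next lemma does not require axioms 1.4 (iii) and (iv).

**3.4. Lemma.** *Let $R$ be $W(k)$ or $W(k)[\varepsilon]$, and let $x\in\widehat E(R)$. Then the series*
$$\ell(x)=\sum_{i\ge0}w_0(\phi^i(x))$$
*converges in $\mathfrak m_R\otimes E$. The Hodge filtration of $D_R^x$ in $R\otimes M$ is $(1-\ell(x))(R\otimes F^1)$.*

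*Proof.* Let $J=\widehat W(\mathfrak m_R)+W(k)\eta$ be the kernel of $\mathbb W^+(R)\to W(k)$. We first check that for $\xi\in J$ the elements $p^{-i}w_i(\xi)$ lie in $\mathfrak m_R$ and tend to $0$. This is clear for multiples of $\eta$. For $\xi=(\xi_0,\xi_1,\ldots)\in\widehat W(\mathfrak m_R)$ we have
$$p^{-i}w_i(\xi)=\sum_{s=0}^ip^{-s}\xi_{i-s}^{p^s}.$$
As $\mathfrak m_R^2=p\mathfrak m_R$, the term of index $s$ lies in $p^{p^s-1-s}\mathfrak m_R$. For fixed $s$ it tends to $0$ as $i\to\infty$. The assertion follows.

Now $w_0(\phi^i(\xi\otimes e))=p^{-i}w_i(\xi)\otimes(p\phi)^i(e)$, and $p\phi$ preserves both $E$ and $\operatorname{End}(M)$. Hence $\ell(x)$ converges in $\mathfrak m_R\otimes E$, and
$$w_0(\phi^i(z))\to0\quad\text{for every }z\in J\otimes\operatorname{End}(M).\tag{5}$$

Let $G=D_R^x$. By construction, $\mathbb D(G)(\mathbb W^+(R))$ is $\mathbb W^+(R)\otimes M$, with Frobenius $(1+x)\Phi$ and Hodge filtration $R\otimes F^1$. So the isomorphism $c_G$ of 2.4 is an element $g\in1+J\otimes\operatorname{End}(M)$ with $g(1+x)\Phi=\Phi g$. The filtration we want is $w_0(g)(R\otimes F^1)$.

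The equation for $g$ says that $g=\phi(g)(1-x)$. Iterating it and using $E^2=0$, we get
$$g=\phi^n(g)\Bigl(1-\sum_{i=0}^{n-1}\phi^i(x)\Bigr).$$
Apply $w_0$ and let $n\to\infty$. By (5) for $z=g-1$, we obtain $w_0(g)=1-\ell(x)$. $\square$

**3.5. Proof of Basic Theorem A.**

**On 1.5 (i) and (ii).** Let $e\in E$ and take $x=[\varepsilon]\otimes e$ over $W(k)[\varepsilon]$. As $\sigma([\varepsilon])=0$, we have $\ell(x)=\varepsilon e$. Reducing Lemma 3.4 modulo $p$ shows that $D_{k[\varepsilon]}^x$ is the tangent vector $-\nu(e)$. By (4), the image of the tangent map of $j_k$ contains $\nu(E)$.

The source of this map has dimension $\dim_k\nu(E)$, by Lemma 3.1 (a). So the tangent map is injective with image $\nu(E)$, and $j_k$ is a closed embedding. We define $\mathscr G_k^E$ to be its image, with the group law of $\mathscr H_k$. The subscheme and the group law are canonical, because (4) characterizes $j_k$ in terms of $(D,E)$ alone.

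**On 1.5 (iii).** Write $\mathscr H_k=\operatorname{Spf}(S)$ and choose $x\in\widehat E(S)$ such that $\pi(x)$ is the universal point. By (4), the universal deformation restricts to $D_S^x$ on $\mathscr G_k^E$.

Let $S\to K$ be as in Definition 1.1. The induced map $\mathbb W(S)\to W(K)$ respects Frobenius maps and divided powers. By Theorem 2.3, the Dieudonné module of $D_S^x\otimes_SK$ is therefore $W(K)\otimes M$ with Frobenius $(1+x_K)\Phi$. Here $\Phi=\sigma\otimes\phi$, and $x_K\in W(K)\otimes E$ is the image of $x$.

The operator $\phi^{-1}$ preserves $W(K)\otimes E$. It is topologically nilpotent there, because $E\subseteq V_-$. So $y=\sum_{i\ge1}\phi^{-i}(x_K)$ converges in $W(K)\otimes E$, and $\phi(y)=x_K+y$. The computation (2) gives
$$(1+y)(1+x_K)\Phi(1+y)^{-1}=\Phi.$$
Hence $D_S^x\otimes_SK\cong D_K$. $\square$

**3.6. Proof of Basic Theorem B.** Property 1.6 (i) is Lemma 3.1 (b).

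**On 1.6 (ii).** By (4), the special fibre of $j_{W(k)}$ is $j_k$. So $j_{W(k)}$ is a closed embedding, by Nakayama's lemma for complete rings. We define $\mathscr G^E$ to be its image, with the group law of $\mathscr H_{W(k)}$. It depends only on $(E,D_{W(k)})$, and its special fibre is the formal Lie group $\mathscr G_k^E$.

**On 1.6 (iii).** The origin is $D_{W(k)}^0=D_{W(k)}$. Every $W(k)$-valued point of $\mathscr G^E$ is some $D_{W(k)}^x$. By Lemma 3.4, its Hodge filtration is $(1-\ell(x))(F^1)$, with $\ell(x)\in pE$. Write $\ell(x)=a+b$ with $a\in pF^{-1}(E)$ and $b\in pF^0(E)$. Then $1-\ell(x)=(1-a)(1-b)$ and $(1-b)(F^1)=F^1$. So we can take $u=1-a$.

**On 1.6 (iv).** Give $(E,\phi)$ the filtration $E^{-1}=E$, $E^0=F^0(E)$, $E^1=0$. By 1.4 (iii) and (iv), this is an object of the category of 1.3.1. Let $E=E_0\oplus E_{-1}$ be its canonical grading.

Let $u$ be as in 1.6 (iii). It commutes with $E$, so $F^0(E)$ stabilizes $u(F^1)$. Thus the inclusion $E\to\operatorname{End}(M)$ is a morphism of that category when $M$ is filtered by $u(F^1)$. It therefore respects canonical gradings. So $E_0$ and $E_{-1}$ are the modules $F^0(E)$ and $F^{-1}(E)$ formed with respect to $D'_{W(k)}$.

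This applies in particular to $u=1$. Hence these two modules are the same for $D'_{W(k)}$ as for $D_{W(k)}$, and axioms 1.4 (iii) and (iv) carry over. $\square$

**3.7. Corollary (functoriality in $E$).** *Let $E\subseteq E'$ both satisfy 1.4 (i) and (ii). Then $\mathscr G_k^E$ is a formal Lie subgroup of $\mathscr G_k^{E'}$. If both also satisfy 1.4 (iii) and (iv) for $D_{W(k)}$, then $\mathscr G^E$ is a formal Lie subgroup of $\mathscr G^{E'}$.*

*Proof.* By (4), the points of each of these groups are twists $D_R^x$, and the sum of $D_R^x$ and $D_R^{x'}$ is $D_R^{x+x'}$. The twist $D_R^x$ does not change when $x$ is mapped from $\widehat E(R)$ to $\widehat{E'}(R)$. $\square$

## 4. Comparison with the original construction

Let $\Lambda$ be as in 3.2. We recall the construction of [Va, Subsects. 2.1, 2.2, 3.3, and 3.5]. It starts from elements $e_1,\ldots,e_n\in E$ whose images form a basis of $\nu(E)$. Let $S=\Lambda[[t_1,\ldots,t_n]]$, and let $S_0=W(k)[[t_1,\ldots,t_n]]$ carry the Frobenius lift $t_i\mapsto t_i^p$. Two objects over $S$ are then built.

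- A deformation $\mathfrak H$ of $D$, equal to $D_\Lambda$ at the origin. Its crystal has the value $S_0\otimes M$ at $S_0$, with Frobenius $(1+\sum_it_ie_i)(\sigma\otimes\phi)$ and constant Hodge filtration. It defines a closed embedding $q:\operatorname{Spf}(S)\to\mathscr D\otimes\Lambda$.
- A universal extension $\mathfrak L$ of $Y_\Lambda$ by $\mu_{p^\infty}$, split at the origin. Its crystal has the value $S_0\otimes(E\oplus W(k)\tau)$, where $\tau$ lies in the Hodge filtration and has Frobenius image $p(\tau+\sum_it_ie_i)$. Here $\tau$ is the projector of [Va, Lemma 3.2 (c)]. The Baer sum of extensions defines the group law on $\operatorname{Spf}(S)$.

**4.1. Proposition.** *We have $q=j_\Lambda\circ h$ for an isomorphism of formal Lie groups $h:\operatorname{Spf}(S)\to\mathscr H_\Lambda$.*

*Proof.* Let $x=\sum_i[t_i]\otimes e_i\in\widehat E(S)$ and $h=\pi(x)$. We evaluate the crystals by means of the map $S_0\to\mathbb W^+(S)$, $t_i\mapsto[t_i]$, which commutes with Frobenius. As $\eta$ is defined over $\Lambda$, we have the following fact.

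$(*)$ If $S'$ is a power series ring over $\Lambda$, then an element of $\mathbb W^+(S')$ that vanishes at the origin lies in $\widehat W(\mathfrak m_{S'})$.

The crystals of $\mathfrak H$ and $D_S^x$ have the same value at $\mathbb W^+(S)$, with the same Frobenius and Hodge filtration. At the origin this identification is the identity. By $(*)$, it is defined over $\mathbb W(S)$, so it is an isomorphism of Dieudonné displays. Thus $q=j_\Lambda\circ h$. It follows that $h$ is a closed embedding between formally smooth formal schemes of the same dimension, and so it is an isomorphism.

Let $S'=S\,\widehat\otimes_\Lambda S$. Let $x_1,x_2,x_3\in\widehat E(S')$ be the pullbacks of $x$ by the two projections and by the group law of [Va]. The third pullback of $\mathfrak L$ is isomorphic to the Baer sum of the first two. On the values of the crystals at $\mathbb W^+(S')$, this isomorphism sends $\tau$ to $\tau+y$. Here $y\in\mathbb W^+(S')\otimes E$, and $w_0(y)$ lies in the Hodge filtration. Compatibility with Frobenius gives
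$$x_3=x_1+x_2+\phi(y)-y.$$
As $Y^{\rm t}$ is connected, we have $\operatorname{Hom}(Y_\Lambda,\mu_{p^\infty})=0$, and so $y$ vanishes at the origin. By $(*)$, we get $y\in\widehat E^0(S')$. Therefore $\pi(x_3)=\pi(x_1)+\pi(x_2)$, which says that $h$ is a homomorphism. $\square$

## References

[BBM] P. Berthelot, L. Breen, and W. Messing, *Théorie de Dieudonné cristalline II*, Lecture Notes in Math. **930**, Springer, 1982.

[BM] P. Berthelot and W. Messing, *Théorie de Dieudonné cristalline III*, The Grothendieck Festschrift I, Progr. Math. **86**, Birkhäuser, 1990, 173–247.

[CS] A. Caraiani and P. Scholze, *On the generic part of the cohomology of compact unitary Shimura varieties*, Ann. of Math. **186** (2017), 649–766.

[Ch] C.-L. Chai, *Canonical coordinates on leaves of $p$-divisible groups: the two-slope case*, manuscript, 2005.

[DH] M. D'Addezio and P. van Hoften, *Hecke orbits on Shimura varieties of Hodge type*, arXiv:2205.10344.

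[Dr] V. Drinfeld, *On the Lau group scheme*, preprint, 2023.

[Fa] G. Faltings, *Integral crystalline cohomology over very ramified valuation rings*, J. Amer. Math. Soc. **12** (1999), 117–144.

[Fo] J.-M. Fontaine, *Groupes $p$-divisibles sur les corps locaux*, Astérisque **47–48**, 1977.

[GHH] A. Graham, P. van Hoften, and S. Howe, *$p$-adic Maass–Shimura operators on $\mu$-ordinary Igusa varieties*, arXiv:2607.07427.

[Ho] S. Howe, *A unipotent circle action on $p$-adic modular forms*, arXiv:2003.11129.

[Il] L. Illusie, *Déformations de groupes de Barsotti–Tate (d'après A. Grothendieck)*, Astérisque **127** (1985), 151–198.

[Ka] N. Katz, Appendix to P. Deligne, *Cristaux ordinaires et coordonnées canoniques*, Lecture Notes in Math. **868**, Springer, 1981.

[Ki] W. Kim, *On central leaves of Hodge-type Shimura varieties with parahoric level structure*, arXiv:1703.04470.

[La1] E. Lau, *Smoothness of the truncated display functor*, J. Amer. Math. Soc. **26** (2013), 129–165; arXiv:1006.2723.

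[La2] E. Lau, *Relations between Dieudonné displays and crystalline Dieudonné theory*, Algebra Number Theory **8** (2014), 2201–2262; arXiv:1006.2720.

[Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. **264**, Springer, 1972.

[No] P. Norman, *An algorithm for computing local moduli of abelian varieties*, Ann. of Math. **101** (1975), 499–509.

[Va] A. Vasiu, *Deformation subspaces of $p$-divisible groups as formal Lie groups associated to $p$-divisible groups*, J. Algebraic Geom. **20** (2011), 1–45; arXiv:math/0607508.

[Wi] J.-P. Wintenberger, *Un scindage de la filtration de Hodge pour certaines variétés algébriques sur les corps locaux*, Ann. of Math. **119** (1984), 511–548.

[Zi1] T. Zink, *A Dieudonné theory for $p$-divisible groups*, Adv. Stud. Pure Math. **30** (2001), 139–160.

[Zi2] T. Zink, *The display of a formal $p$-divisible group*, Astérisque **278** (2002), 127–248.
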